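\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Regular algebras of large twist]{Artin-Schelter regular algebras of large twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every field of positive characteristic we construct two-generated
Artin-Schelter regular algebras, in all large dimensions, whose Gorenstein
parameter exceeds by a constant factor the maximum for enveloping algebras of
graded Lie algebras. We also give a sharp bound for enveloping algebras of
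two-generated Lie superalgebras. In dimension at least three, exactly one
superalgebra attains it in each odd characteristic. For $p=3$ its enveloping
algebra has the Hilbert series of the extremal algebra of Fl{\o}ystad and Vatne.
\end{abstract}

\maketitle

\section*{Introduction}

The regular algebras of Artin and Schelter \cite{AS} play the role of polynomial
rings in non-commutative projective geometry. We consider those which are generated
in degree one. If $A$ is such an algebra, of global dimension $d$, the minimal
resolution of the residue field ends with a single term:
\[ A \leftarrow A(-1)^n \leftarrow \cdots \leftarrow A(-l+1)^n \leftarrow A(-l). \]
We call $l$ the \emph{twist} of $A$. It is also known as the Gorenstein parameter.
Fl{\o}ystad and Vatne \cite{FV} raise the following problem.
\begin{itemize}
\item How large can the twist be in dimension $d$?
\end{itemize}

For enveloping algebras of graded Lie algebras they show that the maximum is
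\begin{equation} \label{Lie} 1+\binom{d}{2}. \end{equation}
They also construct an algebra of dimension five whose twist is $12$, one more than
this. It has the Hilbert series of a polynomial ring with variables of degrees
$1,1,2,3,5$. The missing degree $4$ is what no Lie algebra generated in degree one
can produce.

For algebras whose obstructions are Lyndon words there is an upper bound by Fibonacci
numbers, see Gateva-Ivanova and Fl{\o}ystad \cite{GF} and Zhou and Lu
\cite[Corollary 2.13]{ZL2}. Zhou and Lu, who work in characteristic zero, ask for
further algebras exceeding the bound for Lie algebras. The only examples they record
form the five-dimensional family \cite[Example 4.5]{ZL1}, which contains the algebra
of \cite{FV}. We know of no published example exceeding (\ref{Lie}) in any other
dimension, over any field.

\medskip
Our first main result is that in positive characteristic the bound (\ref{Lie}) fails
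in every large dimension, and by a constant factor. For $m \geq 2$ let $\lambda(d,m)$
be one plus the sum of the first $d-1$ positive integers not divisible by $m$. For
fixed $m$ we have
\begin{equation} \label{lambda}
\lambda(d,m) = 1+\binom{d}{2}+\sum_{i=0}^{d-2}\Big\lfloor \frac{i}{m-1}\Big\rfloor
= \frac{m}{m-1}\cdot\frac{d^2}{2}+O(d).
\end{equation}
Over any field of characteristic $p$, and for every $d \geq 2$, we construct a
noetherian AS-regular domain with two generators, of dimension $d$ and twist
$\lambda(d,p^3-p)$, see Theorem \ref{main}. This exceeds (\ref{Lie}) as soon as
$d>p^3-p$. In characteristic two it does so for all $d \geq 7$, and the twist grows
like $3d^2/5$. These algebras are Hopf algebras, and we show that no AS-regular
graded Hopf algebra in characteristic $p$ has twist greater than $\lambda(d,p)$.

Our second main result puts the degrees $1,1,2,3,5$ at the start of an infinite
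series. If the enveloping algebra of a two-generated graded Lie superalgebra is
AS-regular of dimension $d \geq 3$, then
\[ l \leq \frac{5d^2-5d+8}{9}, \]
see Theorem \ref{sharp}. Equality never holds in characteristic zero. In odd
characteristic $p$ it holds for exactly one Lie superalgebra. Then $d=(3p+1)/2$, and
the Hilbert series is that of a polynomial ring with variables of degrees
\[ 1,\quad 1,2,3,\ldots,p,\quad p+2,p+4,\ldots,2p-1 . \]

These results do not determine the largest twist among all AS-regular algebras.
Both constructions need positive characteristic, so the problem of Zhou and Lu
remains open in characteristic zero.

\medskip
Section 1 fixes terminology and gives a criterion for regularity. In Section 2 we
apply it to quotients of enveloping algebras in characteristic $p$. Sections 3 and 4
contain the two constructions, and Section 5 the upper bounds.

\section{Preliminaries}

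We begin with the definition of regular algebras and the relation between the twist
and the Hilbert series. We then give the criterion used in both constructions.

\begin{defi}
A connected graded algebra $A=k\oplus A_1\oplus A_2\oplus\cdots$ over a field $k$ is
AS-regular of dimension $d$ and twist $l$ if
\begin{itemize}
\item[(i)] its global dimension is $d$,
\item[(ii)] $\dim_k A_n$ is bounded by a polynomial in $n$,
\item[(iii)] $\Ext^i_A(k,A)$ is zero for $i\neq d$ and is $k(l)$ for $i=d$.
\end{itemize}
\end{defi}

\subsection{Weights and gaps}
If the Hilbert series of $A$ is
\[ h_A(t)=\prod_{i}\frac{1}{1-t^{w_i}}, \]
a finite product, we call the $w_i$ the \emph{weights} of $A$. They are determined by
$h_A$. A \emph{gap} is a positive integer which is smaller than some weight, but is
not itself a weight.

Let $A$ be AS-regular. The minimal resolution of $k$ has finitely generated terms
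\cite{StZ}, and its dual is a minimal resolution of $k(l)$. Hence all terms but the
last are generated in degrees $<l$, and $1/h_A(t)$ is a polynomial of degree $l$. So
if $A$ has weights, \emph{the twist is the sum of the weights}.

The weights of an enveloping algebra $U(\fg)$ are the degrees in a homogeneous basis
of $\fg$. If $\fg$ is generated in degree one there are no gaps, and this gives the
bound (\ref{Lie}).

\subsection{A criterion for regularity}
The following is a standard argument with filtrations. Inequalities between power
series are coefficientwise.

\begin{lemma} \label{crit}
Let $A$ be a connected graded algebra generated by homogeneous elements
$b_1,\ldots,b_d$ of positive degrees. Give each $b_i$ a positive integer
$\omega(b_i)$, its order, and extend this additively to words in the $b_i$. Suppose
that for each $i<j$ one of the elements $b_ib_j\pm b_jb_i$ is a linear combination of
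words of order less than $\omega(b_i)+\omega(b_j)$. Then
\[ h_A(t)\leq\prod_{i=1}^d \frac{1}{1-t^{\deg b_i}}. \]
If equality holds, $A$ is a noetherian domain and is AS-regular of dimension $d$.
\end{lemma}

\begin{proof}
Filter $A$ by the order of words. Then $\gr A$ is a quotient of a skew polynomial
ring $R$, in $d$ variables which commute up to sign. This gives the inequality, and in
case of equality $\gr A=R$. Then $A$ is a noetherian domain of polynomial growth.

The Koszul resolution of $k$ over $R$ lifts to a filtered graded free resolution $F$
of $k$ over $A$, of length $d$, see \cite[Section 7.6]{MR}. The complex $\Hom_A(F,A)$
is finite dimensional in each degree. Its associated graded complex is the dual Koszul
complex, whose cohomology is one-dimensional and sits in cohomological degree $d$. The
same then holds for $\Hom_A(F,A)$. This gives (iii). It also gives (i), since the
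global dimension is the projective dimension of $k$.
\end{proof}

\section{Regular quotients of enveloping algebras}

In this section and the next, $k$ has characteristic $p>0$. If $h$ and $z$ are
elements of a Lie algebra $\fg$ with $(\ad h)^p=\ad z$, then $h^p-z$ is central and
primitive in $U(\fg)$. This observation underlies Jacobson's restricted enveloping
algebra \cite{Ja}. We divide by only some of these elements, and each of them removes
one weight.

\begin{proposition} \label{cut}
Let $\fg$ be a finite dimensional positively graded Lie algebra with a homogeneous
basis $B$. Let $J\subseteq T\subseteq B$, where the elements of $T$ commute with each
other. Suppose that for each $z\in J$ there is an element $r(z)\in T$ with
\[ \deg z=p\cdot\deg r(z), \qquad (\ad r(z))^p=\ad z . \]
Then
\[ A=U(\fg)/\big(r(z)^p-z \,:\, z\in J\big) \]
is a graded Hopf algebra and a noetherian domain. It is AS-regular of dimension
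$|B\setminus J|$, and its weights are the degrees of the elements of $B\setminus J$.
\end{proposition}

\begin{proof}
The ideal is generated by homogeneous primitive elements, so it is a graded Hopf
ideal.

Let $N$ be the top degree of $\fg$. For $b\in B\setminus J$ put $\omega(b)=\deg b$ if
$b\in T$, and $\omega(b)=N$ otherwise. By induction on the degree, each $z\in J$ is
equal in $A$ to a power of an element of $T\setminus J$, and this power is a word of
order $\deg z$. So $B\setminus J$ generates $A$, and every element of $\fg$ is in $A$
a linear combination of words of order at most $N$.

Let $a,b\in B\setminus J$. If both are in $T$, they commute. Otherwise
$\omega(a)+\omega(b)>N$, while $ab-ba$ comes from $\fg$. Lemma \ref{crit} therefore
gives
\begin{equation} \label{upper}
h_A(t)\leq\prod_{b\in B\setminus J}\frac{1}{1-t^{\deg b}}.
\end{equation}

The elements $r(z)^p-z$ are central. By the graded Nakayama lemma, $U(\fg)$ is spanned
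by monomials in these elements times lifts of a homogeneous basis of $A$. Together
with (\ref{upper}) and the Poincar\'e-Birkhoff-Witt theorem this gives
\[ h_{U(\fg)}(t)\leq h_A(t)\prod_{z\in J}\frac{1}{1-t^{\deg z}}
\leq\prod_{b\in B}\frac{1}{1-t^{\deg b}}=h_{U(\fg)}(t). \]
So (\ref{upper}) is an equality, and Lemma \ref{crit} applies.
\end{proof}

If $\fg$ is generated in degree one, so is $A$. The elements of $J$ need not be
central in $\fg$, so the weights removed may lie far below the largest one.

\section{Algebras of large twist in every dimension}

This section proves the first main result.

\begin{theorem} \label{main}
Let $k$ be a field of characteristic $p>0$, and let $d\geq 2$. There is an AS-regular
algebra of dimension $d$ over $k$, generated by two elements of degree one, whose
weights are $1$ together with the first $d-1$ positive integers not divisible by
$p^3-p$. It is a graded Hopf algebra and a noetherian domain, and its twist is
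$\lambda(d,p^3-p)$.
\end{theorem}

We apply Proposition \ref{cut} to a Lie algebra which is one-dimensional in each
degree $\geq 2$. The one we need is known. It belongs to the insoluble Lie algebras of
maximal class discovered by Shalev \cite{Sh}, see also \cite{CMN}. Their description by
Poisson brackets is given by Caranti and Mattarei \cite{CM}. We verify directly the
facts we use.

\subsection{A Hamiltonian Lie algebra}
Let $O=k[u,v]/(u^p,v^p)$ and $\tau=u^{p-1}v^{p-1}$. The partial derivatives are well
defined on $O$, and we put
\[ \{f,g\}=(1+\tau)(\partial_uf\,\partial_vg-\partial_vf\,\partial_ug),
\qquad D=u^{p-1}\partial_v . \]

\begin{lemma}
This is a Lie bracket on $O$, and $D$ is a derivation of it.
\end{lemma}

\begin{proof}
The bracket is alternating, and is a derivation of the product of $O$ in each
argument. The same then holds for the two expressions
\[ \{f,\{g,h\}\}+\{g,\{h,f\}\}+\{h,\{f,g\}\}, \qquad D\{f,g\}-\{Df,g\}-\{f,Dg\}. \]
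So it is enough to evaluate them on the generators $u$ and $v$. The first vanishes,
since two of its three arguments are then equal. At $(u,v)$ the second is
$D\tau-\{u,u^{p-1}\}=D\tau$. This is a multiple of $u^{2p-2}$, which is zero.
\end{proof}

The constants are central and are killed by $D$. Let $S$ be the Lie algebra $O/k$, and
put $q=p^2-1$. A basis of $S$ is
\[ e_s=u^iv^j, \qquad s=i+pj,\quad 0\leq i,j<p,\quad 1\leq s\leq q. \]
We read the index $s$ modulo $q$, so $e_0=e_q=\tau$. We have
\[ \{u^iv^j,u^av^b\}=(ib-ja)(1+\tau)\,u^{i+a-1}v^{j+b-1}. \]
Now $\tau$ annihilates every non-constant monomial, and $\{u,v\}=\tau$ in $S$. Hence
$\{e_s,e_{s'}\}$ is always a multiple of $e_{s+s'-p-1}$. For $s=i+pj$ as above we get
in particular
\begin{equation} \label{act}
\{v,e_s\}=-i\,e_{s-1}, \qquad \{uv,e_s\}=(j-i)\,e_s,
\end{equation}
and also
\begin{equation} \label{actD}
De_s=\begin{cases} j\,e_{s-1} & i=0,\\ 0 & i>0.\end{cases}
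\end{equation}
Thus the semidirect product $S\rtimes kD$ is graded by $\mathbf{Z}/q$, with $e_s$ in
degree $p+1-s$ and $D$ in degree $1$. The element $v=e_p$ has degree $1$, and
$uv=e_{p+1}$ has degree $0$.

\subsection{The loop algebra}
Let $\theta$ be a variable. In $(S\rtimes kD)\otimes_k k[\theta]$ consider the elements
\[ x=D\otimes\theta, \qquad z_n=e_{p+1-n}\otimes\theta^n \quad (n\geq1). \]
They form a basis of a Lie subalgebra $L$, graded by the power of $\theta$.

\begin{lemma} \label{loop}
a. The Lie algebra $L$ is generated by $x$ and $z_1$.

b. The elements $z_q,z_{2q},z_{3q},\ldots$ commute with each other, and
$(\ad z_{qn})^p=\ad z_{pqn}$ for all $n\geq 1$.
\end{lemma}

\begin{proof}
a. Write $z_n=u^iv^j\otimes\theta^n$. If $i>0$, then $[z_1,z_n]=-i\,z_{n+1}$ by
(\ref{act}). If $i=0$, then $j>0$ and $[x,z_n]=j\,z_{n+1}$ by (\ref{actD}). In both
cases the coefficient is nonzero in $k$.

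b. We have $z_{qn}=uv\otimes\theta^{qn}$, so these elements commute. By (\ref{act}),
and since $D(uv)=0$, the operator $\ad(uv)$ on $S\rtimes kD$ is diagonal with
eigenvalues in the prime field. So it is equal to its own $p$'th power.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Note that $pq=p^3-p$. Let $N$ be the $(d-1)$'th positive integer not divisible by
$pq$, and let $\fg=L/L_{>N}$, with basis $B=\{x,z_1,\ldots,z_N\}$. Put
\[ T=\{z_n\in B : q\mid n\}, \qquad J=\{z_n\in B : pq\mid n\}, \qquad r(z_n)=z_{n/p}. \]
By Lemma \ref{loop}.b the hypotheses of Proposition \ref{cut} hold. The resulting
algebra has the stated weights, and their sum is $\lambda(d,pq)$. By Lemma
\ref{loop}.a it is generated by $x$ and $z_1$.
\end{proof}

\begin{remark}
The smallest of these algebras with a gap has $p=2$ and $d=7$. It is given by
generators $x,z_1,z_2,z_3,z_4,z_5,z_7$ and the commutators
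\[ \begin{array}{llll}
[x,z_1]=z_2, & [z_1,z_2]=z_3, & [z_1,z_3]=z_4, & [x,z_4]=z_5, \\[2pt]
{[z_2,z_3]}=z_5, & [z_1,z_5]=z_3^2, & [z_2,z_4]=z_3^2, & [z_3,z_4]=z_7,
\end{array} \]
all other pairs commuting. Its twist is $23$, while (\ref{Lie}) is $22$. The gap is
bridged by the identity $[z_1,z_3^2]=z_7$.
\end{remark}

\begin{remark}
In the proof, $J$ may be replaced by any subset of itself. So every finite set of
positive multiples of $p^3-p$ is the set of gaps of a two-generated AS-regular algebra.
\end{remark}

\section{An extremal series from Lie superalgebras}

Now let the characteristic be different from two. We construct the algebras that
attain the bound in the second main result. Here the gaps are bridged by squares of
odd elements.

Our Lie superalgebras are finite dimensional and positively graded, and the parity is
independent of the degree. As usual we require $[\xi,[\xi,\xi]]=0$ for odd $\xi$, so
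that the Poincar\'e-Birkhoff-Witt theorem holds also in characteristic three, see
\cite{BMPZ}. The link between finite global dimension and non-vanishing of odd squares
is due to B{\o}gvad \cite{Bo}, see also Aubry and Lemaire \cite{AL}. We include a proof
in the case we need.

\begin{lemma} \label{super}
Let $L=ky\oplus M\oplus Z$ be a graded Lie superalgebra. Suppose that
\begin{itemize}
\item[(i)] $y$ is even of degree one, and the odd part $M$ has a basis
$x_1,\ldots,x_N$ with $\deg x_i=i$,
\item[(ii)] $Z=[M,M]$ and $[Z,M\oplus Z]=0$,
\item[(iii)] $[x_i,x_i]\neq0$ for all $i$.
\end{itemize}
Then $U(L)$ is a noetherian AS-regular domain. Its weights are $1$, the integers
$1,\ldots,N$, and the degrees in a homogeneous basis of $Z$ with one copy of each of
$2,4,\ldots,2N$ left out. In particular
\begin{equation} \label{dl}
d=1+\dim_k Z, \qquad l=1+\sum_n n\dim_k Z_n-\binom{N+1}{2}.
\end{equation}
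\end{lemma}

\begin{proof}
The elements $x_i^2=\frac12[x_i,x_i]$ of $Z$ are nonzero and have distinct degrees.
Complete them to a homogeneous basis of $Z$ by a set $C$. Then $y$, the $x_i$ and $C$
generate $U(L)$. Give them the orders
\[ \omega(y)=4N^2, \qquad \omega(x_i)=2i^2, \qquad \omega(c)=(\deg c)^2 \quad (c\in C). \]
The space $Z_n$ is spanned by words of order $n^2$, and it is zero for $n>2N$.

For $i\neq j$ the element $x_ix_j+x_jx_i$ lies in $Z_{i+j}$, and
$(i+j)^2<2i^2+2j^2$. The elements of $C$ commute with each other and with the $x_i$.
The commutator of $y$ with another generator lies in $M\oplus Z$, which is spanned by
words of order at most $\omega(y)$. So Lemma \ref{crit} applies. Equality holds there,
since
\[ h_{U(L)}(t)=\frac{1}{1-t}\,\prod_{i=1}^N\frac{1+t^i}{1-t^{2i}}\,
\prod_{c\in C}\frac{1}{1-t^{\deg c}} . \qedhere \]
\end{proof}

\begin{defi} \label{Ep}
Let $k$ have odd characteristic $p$. Let $E(p)$ have a basis consisting of an even
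element $y$ of degree one, odd elements $x_1,\ldots,x_p$, and even elements
\[ c_2,c_4,\ldots,c_{p-1}, \qquad c_{p+1},c_{p+2},\ldots,c_{2p}, \]
where the index is the degree. The brackets are
\[ [y,x_i]=x_{i+1}\quad(i<p), \qquad [y,c_n]=c_{n+1}\quad(p<n<2p), \]
\[ [x_i,x_j]=\begin{cases}
\binom{2p-i-j}{p-i}\,c_{i+j} & i+j>p,\\[2pt]
(-1)^i\,c_{i+j} & i+j<p \text{ and } i+j \text{ even.}
\end{cases} \]
All brackets of basis elements not determined by these are zero.
\end{defi}

\begin{theorem} \label{series}
The space $E(p)$ is a Lie superalgebra generated by $y$ and $x_1$. Its enveloping
algebra is a noetherian AS-regular domain with weights
\[ 1,\quad 1,2,3,\ldots,p,\quad p+2,p+4,\ldots,2p-1 . \]
Its dimension and twist are
\[ d=\frac{3p+1}{2}, \qquad l=\frac{5p^2+3}{4}=\frac{5d^2-5d+8}{9}. \]
\end{theorem}

\begin{proof}
The bracket $[x_i,x_j]$ is symmetric in $i$ and $j$. So the $x_i$ and $c_n$ span a Lie
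superalgebra in which the $c_n$ are central. We must show that $\ad y$ is a derivation
of it. With $x_{p+1}=0$ this means
\[ [y,[x_i,x_j]]=[x_{i+1},x_j]+[x_i,x_{j+1}]. \]
There are four cases.

\medskip
\noindent 1. $i+j=2p$. All terms are zero.

\noindent 2. $p<i+j<2p$. The identity is Pascal's rule.

\noindent 3. $i+j=p$. The left side is zero. The right side is
$\binom{p}{i}c_{p+1}$, which is zero in characteristic $p$.

\noindent 4. $i+j<p$. The left side is zero. The terms on the right both vanish if
$i+j$ is even, and they cancel if $i+j$ is odd.

\medskip
The binomial coefficients in Definition \ref{Ep} have upper entry less than $p$, so
they are nonzero in $k$. Hence every $[x_i,x_i]$ is nonzero, and the brackets
$[x_i,x_j]$ span the same space as the $c_n$. So $y$ and $x_1$ generate $E(p)$, and the
rest follows from Lemma \ref{super}.
\end{proof}

\begin{remark}
For $p=3$ the weights are $1,1,2,3,5$, and $x_1^2$ and $y^3$ are central. So
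$U(E(3))$ has the same Hilbert series and the same relations of degrees three and four
as the extremal algebra of \cite{FV}. The next two members have $(d,l)=(8,32)$ and
$(11,62)$, where (\ref{Lie}) gives $29$ and $56$.
\end{remark}

\section{Upper bounds}

Finally we bound the twist in the two classes to which our algebras belong.

\subsection{Hopf algebras}
We take Hopf algebras in the ordinary sense, without signs. In characteristic zero a
connected graded Hopf algebra generated in degree one is an enveloping algebra
\cite{MM}, so the bound (\ref{Lie}) holds. In characteristic $p$ we have the following.

\begin{theorem} \label{hopf}
Let $k$ have characteristic $p>0$. Let $A$ be a connected graded Hopf algebra which is
generated in degree one and AS-regular of dimension $d\geq2$. Then $A$ has $d$ weights,
every gap is divisible by $p$, and $l\leq\lambda(d,p)$.
\end{theorem}

\begin{proof}
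We may assume that $k$ is algebraically closed. The elements of $A_1$ are primitive.
By Milnor and Moore \cite[Theorem 6.11]{MM}, $A$ is then the restricted enveloping
algebra of its space $P$ of primitive elements. Put $d_n=\dim_k P_n$. The restricted
Poincar\'e-Birkhoff-Witt theorem gives
\[ h_A(t)=\prod_n\Big(\frac{1-t^{pn}}{1-t^n}\Big)^{d_n}
=\prod_n\frac{1}{(1-t^n)^{a_n}}, \qquad a_n=d_n-d_{n/p}, \]
where $d_{n/p}=0$ if $p\nmid n$.

Suppose $X\in P_n$ is nonzero and $X^p=0$. Then $A$ is free over $k[X]/(X^p)$, which
contradicts finite global dimension. So the map $X\mapsto X^p$ from $P_n$ to $P_{pn}$
vanishes only at the origin. It is given by $d_{pn}$ forms in $d_n$ variables, and
hence $d_{pn}\geq d_n$. Thus every $a_n\geq0$. By polynomial growth $\sum a_n$ is
finite, so $A$ has weights.

Let $\fg$ be the Lie algebra generated by $A_1$. If $\fg_n\neq0$ and $p\nmid n$, then
$a_n=d_n>0$. As $\fg_{n+1}=[\fg_1,\fg_n]$, it follows that $\fg$ has a top degree $N$,
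and that every $n\leq N$ prime to $p$ is a weight.

We claim that no weight exceeds $N$. By Jacobson's formula \cite{Ja}, $P$ is spanned by
the elements $X^{p^s}$ with $X\in\fg$ homogeneous and $s\geq0$. In particular
$[P,P]\subseteq\fg$. Let $n>N$. If $p\nmid n$, then $P_n=0$. If $p\mid n$, then $P_n$
is spanned by $p$'th powers of elements of $P_{n/p}$. The $p$'th power is additive on
$P_{n/p}$, since $(X+Y)^p-X^p-Y^p$ lies in $[P,P]_n\subseteq\fg_n=0$. So
$d_n\leq d_{n/p}$, and $a_n=0$ as claimed.

The algebra $A$ is a quotient of $U(\fg)$, which is noetherian and finite over its
centre \cite{Za}. By Stafford and Zhang \cite{SZ}, a connected graded noetherian PI
algebra of finite global dimension $d$ has Gelfand-Kirillov dimension $d$. So there
are $d$ weights $w_1\leq\cdots\leq w_d$, and $w_1=w_2=1$ since $d\geq2$.

Let $n_i$ be the $i$'th positive integer prime to $p$, where $i<d$. If $n_i\leq N$,
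there are at least $i+1$ weights $\leq n_i$. If $n_i>N$, all weights are $\leq n_i$.
In both cases $w_{i+1}\leq n_i$, and summing gives $l\leq\lambda(d,p)$.
\end{proof}

\begin{corollary}
In characteristic $p$, the largest twist of an AS-regular graded Hopf algebra of
dimension $d\geq 2$, generated in degree one, lies between $\lambda(d,p^3-p)$ and
$\lambda(d,p)$.
\end{corollary}

\subsection{Lie superalgebras}
We now prove the second main result.

\begin{theorem} \label{sharp}
Let $k$ have characteristic different from two. Let $L$ be a graded Lie superalgebra
generated by $L_1$, with $\dim_k L_1=2$. Suppose $U(L)$ is AS-regular of dimension
$d\geq3$ and twist $l$.

1. We have $l\leq(5d^2-5d+8)/9$.

2. Equality holds if and only if $k$ has characteristic $p>0$ and $L\cong E(p)$.

3. If $k$ has characteristic zero, then $l\leq 1+\binom{d}{2}$.
\end{theorem}

\begin{proof}
Put $f(d)=(5d^2-5d+8)/9$, and note that $1+\binom d2<f(d)$ for $d\geq3$. Choose two
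generators, each even or odd.

Every nonzero homogeneous odd element $\xi$ has $[\xi,\xi]\neq0$. Otherwise $U(L)$
would be free over $k[\xi]/(\xi^2)$, and of infinite global dimension.

We claim that a Lie monomial in the generators with three or more odd letters is zero.
We may assume there is an odd generator. Let $\xi$ be a nonzero monomial with $2s+1$
odd letters, where $s$ is as large as possible. Every monomial is a linear combination
of monomials $[a_1,[a_2,[\ldots,a_n]\ldots]]$ in the same letters. If one of these has
at least $2s+3$ odd letters, it has an inner bracket with exactly $2s+3$ of them, so it
vanishes. But $[\xi,\xi]$ is nonzero and has $4s+2$ odd letters. Hence $4s+2\leq2s+2$,
so $s=0$, and the claim follows.

\medskip
If both generators are even, $L$ is a Lie algebra and the bound (\ref{Lie}) applies.

Suppose both are odd. Then $L=L_1\oplus L_2$ with $\dim_k L_2\leq3$. A basis of $L_2$
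is a central regular sequence in $U(L)$, and the quotient is an exterior algebra. So
$d=\dim_k L_2$ by the Rees lemma. Thus $d=3$, the Hilbert series is
$(1+t)^2/(1-t^2)^3$, and $l=4=1+\binom32$.

\medskip
It remains to treat an even generator $y$ and an odd generator $x_1$. Put
$x_{i+1}=[y,x_i]$, and let $x_N$ be the last of these which is nonzero. By the claim,
$L=ky\oplus M\oplus Z$ is as in Lemma \ref{super}, and $Z$ is spanned by the elements
$(\ad y)^s[x_1,x_j]$. Therefore $Z_{n+1}=[y,Z_n]$ for $n>N$. Writing
$\zeta_n=\dim_k Z_n$ we get
\begin{equation} \label{zeta}
\zeta_{N+1}\geq\zeta_{N+2}\geq\cdots\geq\zeta_{2N}=1, \qquad
\zeta_{2i}\geq1 \quad (1\leq i\leq N).
\end{equation}
By the Leibniz rule we also have, for $0\leq a,b<N$,
\begin{equation} \label{top}
(\ad y)^{a+b}[x_{N-a},x_{N-b}]=\binom{a+b}{a}[x_N,x_N].
\end{equation}

\medskip
1. Let $I$ consist of the positive even integers $\leq N$ and all integers from $N+1$
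to $2N$. Put $\varepsilon_n=\zeta_n-1$ for $n\in I$, and $\varepsilon_n=\zeta_n$
otherwise. These are non-negative by (\ref{zeta}). Let $e$ be their sum, and let
$r=\lfloor N/2\rfloor$. By (\ref{dl}),
\[ d=d_0+e, \qquad l=l_0+\sum_n n\,\varepsilon_n, \]
where $d_0=1+N+r$ and $l_0=1+N^2+r(r+1)$. Substituting, we find
\[ f(d_0)-l_0=\begin{cases} 0 & N \text{ odd},\\ (3N-1)/9 & N \text{ even}.\end{cases} \]
The sequence $\varepsilon_n$ is non-increasing from $N+1$ to $2N$, and is zero after
that. The midpoint of this range is $(3N+1)/2\leq d_0$. Hence
$\sum n\,\varepsilon_n\leq d_0e$. On the other hand
\[ f(d_0+e)-f(d_0)=\tfrac59\,e\,(2d_0+e-1)\geq\tfrac{10}{9}\,d_0e. \]
So $l\leq f(d)$, and equality forces $N$ to be odd and $e=0$.

\medskip
2. By Theorem \ref{series}, equality holds for $E(p)$. Conversely, suppose equality
holds. Then $N$ is odd, and $N\geq3$ since $d\geq3$. Moreover $\zeta_n=1$ for $n\in I$,
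and $\zeta_n=0$ otherwise.

In particular $Z_N=0$. Taking $a=1$ and $b=N-1$ in (\ref{top}) gives $N=0$ in $k$. So
the characteristic is a prime $p$ dividing $N$.

For $N<n\leq 2N$ the map $(\ad y)^{2N-n}:Z_n\to Z_{2N}$ is bijective. Since
$[x_{N-a},x_{N-a}]\neq0$, equation (\ref{top}) shows that $\binom{2a}{a}\neq0$ in $k$
whenever $2a<N$. If $N>p$ we could take $a=(p+1)/2$, but then $p$ divides
$\binom{2a}{a}$. So $N=p$.

For $p<n\leq 2p$ let $c_n\in Z_n$ be the preimage of $[x_p,x_p]$ under the bijection
above. By (\ref{top}), the brackets with values in these $Z_n$ are those of Definition
\ref{Ep}. For even $n<p$ we have $Z_{n-1}=Z_{n+1}=0$. This gives $[y,Z_n]=0$, and
$[x_{i+1},x_j]=-[x_i,x_{j+1}]$ when $i+j=n-1$. Putting $c_n=-[x_1,x_{n-1}]$ we obtain
the remaining brackets of $E(p)$.

\medskip
3. In characteristic zero (\ref{top}) shows that $\zeta_n\geq1$ for all
$2\leq n\leq2N$. By (\ref{dl}) we get $d\geq2N$ and
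\[ l\leq\frac{3N^2+N}{2}+2N(d-2N). \]
The first summand is $1+\binom{2N}{2}-\binom{N-1}{2}$, and the second is at most
$\binom d2-\binom{2N}{2}$. Hence $l\leq1+\binom d2$.
\end{proof}

In characteristic zero, then, neither of our two classes contains an algebra
exceeding (\ref{Lie}). The algebra of \cite{FV} shows that the Hilbert series of
$U(E(3))$ nevertheless occurs there.

\medskip
\noindent{\bf Question.}
Do the weights in Theorem \ref{main} with $d>p^3-p$, or those in Theorem \ref{series}
with $p\geq5$, occur for an AS-regular algebra generated in degree one over a field of
characteristic zero? The first case is $1,1,2,3,4,5,7$.

\begin{thebibliography}{99}

\bibitem{AS} M. Artin and W. Schelter, {\em Graded algebras of global dimension 3},
Adv. Math. 66 (1987), 171--216.

\bibitem{AL} M. Aubry and J.-M. Lemaire, {\em Zero divisors in enveloping algebras of
graded Lie algebras}, J. Pure Appl. Algebra 38 (1985), 159--166.

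\bibitem{BMPZ} Yu. Bahturin, A. Mikhalev, V. Petrogradsky and M. Zaicev, {\em Infinite
dimensional Lie superalgebras}, de Gruyter, 1992.

\bibitem{Bo} R. B{\o}gvad, {\em Some elementary results on the cohomology of graded
Lie algebras}, Ast\'erisque 113--114 (1984), 156--166.

\bibitem{CM} A. Caranti and S. Mattarei, {\em Gradings of non-graded Hamiltonian Lie
algebras}, J. Aust. Math. Soc. 79 (2005), 399--440.

\bibitem{CMN} A. Caranti, S. Mattarei and M.F. Newman, {\em Graded Lie algebras of
maximal class}, Trans. Amer. Math. Soc. 349 (1997), 4021--4051.

\bibitem{FV} G. Fl{\o}ystad and J.E. Vatne, {\em Artin-Schelter regular algebras of
dimension five}, Banach Center Publ. 93 (2011), 19--39.

\bibitem{GF} T. Gateva-Ivanova and G. Fl{\o}ystad, {\em Monomial algebras defined by
Lyndon words}, J. Algebra 403 (2014), 470--496.

\bibitem{Ja} N. Jacobson, {\em Restricted Lie algebras of characteristic $p$}, Trans.
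Amer. Math. Soc. 50 (1941), 15--25.

\bibitem{MR} J.C. McConnell and J.C. Robson, {\em Noncommutative Noetherian rings},
Graduate Studies in Mathematics 30, Amer. Math. Soc., 2001.

\bibitem{MM} J. Milnor and J. Moore, {\em On the structure of Hopf algebras}, Ann. of
Math. 81 (1965), 211--264.

\bibitem{Sh} A. Shalev, {\em Simple Lie algebras and Lie algebras of maximal class},
Arch. Math. 63 (1994), 297--301.

\bibitem{SZ} J.T. Stafford and J.J. Zhang, {\em Homological properties of (graded)
Noetherian PI rings}, J. Algebra 168 (1994), 988--1026.

\bibitem{StZ} D.R. Stephenson and J.J. Zhang, {\em Growth of graded Noetherian rings},
Proc. Amer. Math. Soc. 125 (1997), 1593--1605.

\bibitem{Za} H. Zassenhaus, {\em The representations of Lie algebras of prime
characteristic}, Proc. Glasgow Math. Assoc. 2 (1954), 1--36.

\bibitem{ZL1} G.-S. Zhou and D.-M. Lu, {\em Artin-Schelter regular algebras of
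dimension five with two generators}, J. Pure Appl. Algebra 218 (2014), 937--961.

\bibitem{ZL2} G.-S. Zhou and D.-M. Lu, {\em Lyndon words for Artin-Schelter regular
algebras}, arXiv:1403.0385.

\end{thebibliography}
\end{document}
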